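\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foq}{\mathfrak{q}}
\newcommand{\hkf}{\varphi}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Proj}{\operatorname{Proj}}
\renewcommand{\labelenumi}{(\roman{enumi})}
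\numberwithin{equation}{section}

\begin{document}

\title[Hilbert-Kunz function]{The Hilbert-Kunz function in complexity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a normal domain of dimension $d$ over the algebraic closure of a finite field, with a positive $\ZZ^{d-1}$-grading, and let $I$ be a homogeneous $R_+$-primary ideal. We show that the Hilbert-Kunz series of $I$ is rational, and that the Hilbert-Kunz function equals $e_{HK}(I)q^d+\beta q^{d-1}+\gamma(q)q^{d-2}+O(q^{d-2-\epsilon})$ with rational coefficients and periodic $\gamma$. The case $d=2$ contains a theorem of Brenner. No $\epsilon>0$ works for all rings, and both statements fail for reduced non-normal rings of dimension three. Over an arbitrary algebraically closed field, we show that the bounded term in Brenner's theorem is periodic outside a set of exponents of Banach density zero.
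\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fom)$ be a Noetherian local or graded ring of dimension $d$ and prime characteristic $p$, and let $I$ be an $\fom$-primary ideal. For $q=p^e$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $I$. The length $\hkf(q)=\lambda(R/I^{[q]})$, whose study goes back to Kunz \cite{kunz}, is the Hilbert-Kunz function of $I$. By a theorem of Monsky \cite{monsky} it equals $e_{HK}(I)q^d+O(q^{d-1})$. For excellent normal rings with perfect residue field, Huneke, McDermott and Monsky \cite{hmm} found a second term,
$$\hkf(q)=e_{HK}(I)q^d+\beta q^{d-1}+O(q^{d-2}).$$
They suggest in their introduction that the error might always be a periodic multiple of $q^{d-2}$, up to $o(q^{d-2})$. Here and below, periodicity refers to the exponent $e$.

Brenner \cite{brennerfunction} proved this for homogeneous ideals in two-dimensional normal standard-graded domains over $\overline{\FF}_p$. In that case $\hkf(q)=e_{HK}(I)q^2+\gamma(q)$ with $\gamma$ eventually periodic, and $e_{HK}(I)$ is rational (see also \cite{brennerrational}, \cite{trivedi}). Brenner and Caminata \cite{brennercaminata} extended the result to generalized Hilbert-Kunz functions over the same rings.

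The grading of such a ring is a torus action whose general orbits have codimension one. We extend Brenner's theorem to rings of any dimension with this property. Let $K$ be algebraically closed. We say that a finitely generated $K$-domain $R$ of dimension $d\ge2$ has \emph{complexity one} if it is graded by $\Gamma=\ZZ^{d-1}$ in such a way that the degrees which occur generate $\Gamma$, that $R_0=K$, and that $R_+=\bigoplus_{m\ne0}R_m$ is an ideal. Examples are the multi-section rings of finitely many ample line bundles on a curve, and the normalized Rees algebras of nonzero homogeneous ideals in two-dimensional positively graded domains. Our main result is the following.

\begin{theoremintro}\label{mainintro}
Let $K$ be the algebraic closure of a finite field of characteristic $p$. Let $R$ be a normal $K$-domain of complexity one and dimension $d$, and let $I$ be a homogeneous $R_+$-primary ideal. Then the Hilbert-Kunz series $\sum_e\hkf(p^e)z^e$ is a rational function, and for $q=p^e\gg0$ we have
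$$\hkf(q)=e_{HK}(I)\,q^d+\beta\,q^{d-1}+\gamma(q)\,q^{d-2}+\sum_iP_i(e)\,\theta_i^{\,e}.$$
Here $e_{HK}(I)$ and $\beta$ are rational, $\gamma$ is periodic with rational values, and the $P_i$ are polynomials. The $\theta_i$ are finitely many nonzero algebraic integers, all of whose conjugates have absolute value less than $p^{d-2}$.
\end{theoremintro}

The last sum is $O(q^{d-2-\epsilon})$ for some $\epsilon>0$, so the suggestion of \cite{hmm} is correct for these rings and ideals. For $d=2$ no such $\theta_i$ exist and $\beta=0$, which gives Brenner's theorem, with generators of arbitrary degrees allowed. In higher dimension the whole function has been described for special rings and ideals. Among these are normal toric rings \cite{bruns}, and the maximal ideals of diagonal hypersurfaces \cite{hanmonsky} and of sums of power series in disjoint pairs of variables \cite{mt2}.

The theorem is sharp in three respects. First, for $p\equiv1\bmod3$ the threefold $uv=xy(x+y)$ has a term $((2p+1)/3)^e$, so no $\epsilon>0$ works for all rings (Proposition \ref{dfour}). Second, the rationality of the series does not extend to complexity two. Truong \cite{truong} has shown that it fails in characteristic two for $uv+h(x,y,z)=0$, where $h$ is Monsky's nodal cubic, and this is a normal $\ZZ^2$-graded ring of dimension four. Third, the hypothesis that $R$ is a normal domain cannot be omitted (Theorem \ref{nonnormal}).

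\begin{theoremintro}\label{nonnormalintro}
Let $K=\overline{\FF}_p$. Consider reduced finitely generated $\NN^2$-graded $K$-algebras $R$ with $R_0=K$ whose irreducible components all have dimension three and complexity one, together with homogeneous $R_+$-primary ideals. For every $p$ there is such a pair whose Hilbert-Kunz series is not rational. There is also such a pair whose Hilbert-Kunz function is not of the form $\alpha(q)q^3+\beta(q)q^2+\gamma(q)q+o(q)$ with periodic $\alpha,\beta,\gamma$.
\end{theoremintro}

We outline the proof of Theorem \ref{mainintro}. The graded pieces of $R$ are Riemann-Roch spaces on a curve $Y$, so the graded pieces of $I^{[q]}$ are sums of such spaces inside the function field. In dimension two, Brenner controls them by one strong Harder-Narasimhan filtration. In higher dimension the relevant syzygy bundle varies with the multidegree by more than a twist, and its filtration depends on the base $p$ digits of the multidegree. This dependence is governed by a finite automaton (Theorem \ref{sums}).

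\begin{theoremintro}\label{sumsintro}
Let $Y$ be a smooth projective curve over $\overline{\FF}_p$, let $P\subset Y$ be a finite set of closed points, and fix $n$. For divisors $E_1,\ldots,E_n\in\ZZ^P$, the function
$$(E_1,\ldots,E_n)\longmapsto\dim\big(H^0(\O(E_1))+\cdots+H^0(\O(E_n))\big)$$
has a graph which is recognized by a finite automaton in base $p$.
\end{theoremintro}

Section \ref{definablesection} collects what we need about automata. In section \ref{markedsection} we show that appending a digit amounts to a Frobenius pull-back followed by a bounded modification, and that this operation preserves large gaps in the Harder-Narasimhan filtration. Over a finite field there are only finitely many possibilities, up to twist, for the pieces between these gaps. They give the states of the automaton in section \ref{dimensionsection}. This use of finiteness comes from \cite{langestuhler} and \cite{brennerfunction}. The recursion on digits is modelled on Han's thesis \cite{han} and on the $p$-fractals of Monsky and Teixeira \cite{mt1}.

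Summing over all multidegrees counts the words of a regular language, so the series is rational. To obtain the third coefficient, in section \ref{hksection} we carry out the divisor class argument of \cite{hmm} one multidegree at a time. This writes the error terms as differences of word counts of size $O(q^{d-2})$, to which a theorem of Berstel applies. Section \ref{examplesection} contains the examples.

In the last section we return to dimension two. Over an arbitrary algebraically closed field Brenner shows that $\gamma$ is bounded, and he raises the question of its periodicity. We prove the following (Theorem \ref{density}).

\begin{theoremintro}\label{densityintro}
Let $R$ be a normal two-dimensional standard-graded domain over any algebraically closed field of characteristic $p$, and let $I$ be a homogeneous $R_+$-primary ideal. Then there is a periodic function $\gamma_0$ such that $\hkf(q)\ge e_{HK}(I)q^2+\gamma_0(q)$ for $q\gg0$, with equality outside a set of exponents of Banach density zero.
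\end{theoremintro}

\section{Definable functions}\label{definablesection}

For $a\ne0$ let $V_p(a)$ be the largest power of $p$ dividing $a$, and put $V_p(0)=1$. We call a subset of $\ZZ^N$ \emph{definable} if it is given by a first-order formula in the structure $(\ZZ,+,<,V_p)$. A function is definable if its graph is. The set of powers of $p$ is definable, and so is $a\mapsto\lfloor a/c\rfloor$ for a fixed integer $c>0$. Definable functions are closed under sums, minima, composition and definable case distinctions.

A \emph{digit} is an element of $\{0,\ldots,p-1\}^N$. We write elements of $\NN^N$ as words in digits, most significant digit first, allowing leading zeros. By the theorem of B\"uchi and Bruy\`ere \cite[Theorem 6.1]{bhmv}, a subset of $\NN^N$ is definable if and only if the words representing its elements are exactly those accepted by some finite automaton. For subsets of $\ZZ^N$, as in Theorem \ref{sumsintro}, one applies this to each orthant.

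\begin{lemma}\label{recursion}
Let $s$ be a map from $\NN^N$ to a finite set, and let $\tau:\NN^N\to\NN^r$. Suppose that for $a\in\NN^N$ and a digit $b$, both $s(pa+b)$ and $\tau(pa+b)-p\tau(a)$ depend only on $s(a)$ and $b$. Then $\tau$ and the fibers of $s$ are definable.
\end{lemma}

\begin{proof}
The hypothesis describes an automaton which computes $s$. To recognize the graph of $\tau$, we read a pair $(a,c)$ and store $s(a')$ and $\Delta=\tau(a')-c'$ for the prefix $(a',c')$ read so far. The next digit replaces $\Delta$ by $p\Delta+\eta$, where $\eta$ is determined by $s(a')$ and that digit. Let $C$ bound the absolute values of the coordinates of $\tau(0)$ and of the finitely many $\eta$. Once a coordinate of $\Delta$ exceeds $C$ in absolute value, it does so forever, and we may reject. Thus finitely many states suffice, and we accept if $\Delta=0$ at the end.
\end{proof}

A sequence $u(q)$ of rational numbers, $q=p^e$, is \emph{recurrent} if $\sum_eu(p^e)z^e$ is a rational function. For $e\gg0$ we then have a unique expression $u(p^e)=\sum_iP_i(e)\theta_i^e$ with nonzero polynomials $P_i$ and distinct nonzero algebraic numbers $\theta_i$, the \emph{roots} of $u$. Galois conjugation permutes the terms. A root is \emph{simple} if its polynomial is constant. If $u(p^e)=O(\rho^e)$, then all roots have absolute value at most $\rho$, and those of absolute value $\rho$ are simple.

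Let $h(q,m)$ be an integer-valued function of a power $q$ of $p$ and of $m\in\ZZ^N$. We call $h$ \emph{admissible} if it is definable and, for some integer $C$, it satisfies $|h(q,m)|\le Cq$ and vanishes for $\max_i|m_i|>Cq$.

\begin{lemma}\label{counting}
Let $h$ be admissible. Then $u(q)=\sum_mh(q,m)$ is recurrent and its roots are algebraic integers. If moreover $\sum_m|h(q,m)|=O(q^\nu)$, then each root of $u$ either has absolute value less than $p^\nu$, or is simple and equal to $p^\nu$ times a root of unity.
\end{lemma}

\begin{proof}
The positive and negative parts of $h$ satisfy the same hypotheses, so we may assume $h\ge0$. Choose $c$ with $p^c>2C$. The set
$$\{(p^cq,\ m_1+Cq,\ldots,m_N+Cq,\ j):0\le j<h(q,m)\}\subseteq\NN^{N+2}$$
is definable, so the expansions of its elements without leading zero form a regular language. This language has $u(p^e)$ words of length $e+c+1$. Hence $u$ is recurrent, and its roots are eigenvalues of the transition matrix of an automaton. Berstel's theorem \cite[Chapter 8, Theorem 1.1]{berstel} states that the roots of maximal absolute value $\rho$ of such a counting sequence are $\rho$ times roots of unity. This gives the second assertion.
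\end{proof}

\section{Marked bundles}\label{markedsection}

In this section and the next, $Y$ is a smooth projective geometrically connected curve of genus $g$ over a finite field $k$ of characteristic $p$. We write $L$ for its function field and $F$ for the absolute Frobenius. Fix $n\ge1$, a nonempty finite set $P\subseteq Y(k)$, also viewed as a reduced divisor, and a point $o\in Y(k)\setminus P$. For each $y\in P$ fix a local parameter $t_y$. The largest and smallest slopes in the Harder-Narasimhan filtration of a bundle are denoted by $\mu_{\max}$ and $\mu_{\min}$.

\begin{definition}
A \emph{marked bundle} is a vector bundle $\shF$ on $Y$ together with, for each $y\in P$, subspaces $A_y\subseteq B_y\subseteq k^n$ and an isomorphism of the fiber $\shF|_y$ with $B_y/A_y$.
\end{definition}

Subbundles, quotient bundles and the twists $\shF(jo)$ of a marked bundle inherit markings. For $E=(E_1,\ldots,E_n)\in(\ZZ^P)^n$ put
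$$\O(E)=\O(E_1)\oplus\cdots\oplus\O(E_n)\subset L^n.$$
The local generators $t_y^{-E_j(y)}$ identify its fiber at $y$ with $k^n$, so it is marked. An $L$-subspace $V\subseteq L^n$ determines a subbundle $V(E)=V\cap\O(E)$. Thus $V(E)/V'(E)$ is a marked bundle for $V'\subseteq V$.

We write $V^{[p]}$ for the span of the coordinatewise $p$-th powers of the vectors in $V$. We use the same notation for subspaces of $k^n$ and for the entrywise $p$-th power of a matrix. Since pull-back preserves subbundles, $F^*(V(E))=V^{[p]}(pE)$.

\begin{lemma}\label{step}
For each digit $b\in(\{0,\ldots,p-1\}^P)^n$ there is an operation $\Phi_b$ on isomorphism classes of marked bundles such that
\begin{enumerate}
\item $F^*\shF\subseteq\Phi_b\shF\subseteq(F^*\shF)((p-1)P)$,
\item $\Phi_b(\shF(jo))\cong(\Phi_b\shF)(pjo)$,
\item $\Phi_b\big(V(E)/V'(E)\big)\cong V^{[p]}(pE+b)/V'^{[p]}(pE+b)$.
\end{enumerate}
\end{lemma}

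\begin{proof}
We modify $F^*\shF$ at each $y\in P$. Write $O=\O_{Y,y}$, $t=t_y$, $A=A_y$ and $B=B_y$. We use the following observation. Let $\Lambda_0\subseteq\Lambda\subseteq t^{1-p}\Lambda_0$ be $O$-lattices, and let $u$ be an automorphism of $\Lambda_0$ with $u\equiv1\bmod t^p$. Then
\begin{equation}\label{lattice}
(u-1)\Lambda\subseteq t\Lambda_0\subseteq t\Lambda.
\end{equation}
So $u$ preserves $\Lambda$ and induces the identity on $\Lambda/t\Lambda$.

Lift the marking to an isomorphism $\shF_y\cong(B/A)\otimes_kO$. Its Frobenius pull-back identifies $(F^*\shF)_y$ with $\Lambda_0=(B^{[p]}/A^{[p]})\otimes_kO$. Put $\Lambda_b=\bigoplus_jt^{-b_j(y)}O\subset L^n$ and
$$\Lambda=(LB^{[p]}\cap\Lambda_b)/(LA^{[p]}\cap\Lambda_b).$$
Then $\Lambda_0\subseteq\Lambda\subseteq t^{1-p}\Lambda_0$, and $\Lambda/t\Lambda$ is a subquotient of $\Lambda_b/t\Lambda_b=k^n$. We take $\Lambda$, with this marking, as the stalk of $\Phi_b\shF$ at $y$. Two lifts of the marking agree modulo $t$, so their pull-backs agree modulo $t^p$. By \eqref{lattice} the result does not depend on the lift. Properties (i) and (ii) are clear.

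In (iii) the two sides are the same away from $P$. At $y$, rescale the coordinates by powers of $t$ so that $\O(E)_y=O^n$, and hence $\O(pE+b)_y=\Lambda_b$. The flag $V'\cap O^n\subseteq V\cap O^n$ consists of direct summands and reduces to $A\subseteq B$. So there is a matrix $u\in GL_n(O)$ with $u\equiv1\bmod t$ which carries $V'\subseteq V$ to $LA\subseteq LB$. It induces a lift of the marking. The matrix $u^{[p]}$ carries $V'^{[p]}\subseteq V^{[p]}$ to $LA^{[p]}\subseteq LB^{[p]}$. By \eqref{lattice} it preserves $\Lambda_b$ and acts trivially on $\Lambda_b/t\Lambda_b$. It therefore identifies the stalk of the right-hand side of (iii), together with its marking, with $\Lambda$.
\end{proof}

\begin{lemma}\label{slopes}
For a nonzero marked bundle $\shF$ we have
$$\mu_{\min}(\Phi_b\shF)\ge p(\mu_{\min}(\shF)-2g),\qquad\mu_{\max}(\Phi_b\shF)\le p(\mu_{\max}(\shF)+2g+|P|).$$
\end{lemma}

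\begin{proof}
Choose $j\in\ZZ$ with $2g-1<\mu_{\min}(\shF)-j\le2g$. Then $\shF(-jo)$ is globally generated, and so is its Frobenius pull-back. Hence $\mu_{\min}(F^*\shF)\ge pj\ge p(\mu_{\min}(\shF)-2g)$. By duality $\mu_{\max}(F^*\shF)\le p(\mu_{\max}(\shF)+2g)$. Passing to a larger bundle of the same rank decreases neither $\mu_{\min}$ nor $\mu_{\max}$, so Lemma \ref{step}(i) gives the claim.
\end{proof}

Put $C=8g+2|P|$. In the Harder-Narasimhan filtration of a marked bundle, keep only those intermediate steps at which the slope drops by more than $C$. We call the successive quotients of this coarser filtration, with their markings, the \emph{blocks} of the bundle.

\begin{proposition}\label{blocks}
The blocks have the following properties.
\begin{enumerate}
\item As a vector bundle, a marked bundle is the direct sum of its blocks.
\item Up to isomorphism and twists by multiples of $o$, only finitely many marked bundles occur as blocks.
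\item If $V(E)$ has blocks $\shF_1,\ldots,\shF_t$, then the list of blocks of $V^{[p]}(pE+b)$ is the concatenation of the lists of blocks of $\Phi_b\shF_1,\ldots,\Phi_b\shF_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For blocks $\shF_i,\shF_j$ with $i<j$, the group $\operatorname{Ext}^1(\shF_j,\shF_i)$ is dual to $\operatorname{Hom}(\shF_i,\shF_j\otimes\omega_Y)$. This vanishes because $C>2g-2$.

(ii) A block has rank at most $n$ and satisfies $\mu_{\max}-\mu_{\min}\le nC$. After a twist we have $2g-1<\mu_{\min}\le2g$. It is then a quotient of bounded degree of a fixed trivial bundle. Such quotients are $k$-points of finitely many Quot schemes, so they are finite in number. Each has finitely many markings.

(iii) Write $\shF_i=V_i(E)/V_{i-1}(E)$. By Lemma \ref{step}(iii), the filtration by the subbundles $V_i^{[p]}(pE+b)$ has the marked quotients $\Phi_b\shF_i$. Lemma \ref{slopes} gives
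$$\mu_{\min}(\Phi_b\shF_i)-\mu_{\max}(\Phi_b\shF_{i+1})>p(C-4g-|P|)\ge C.$$
So the Harder-Narasimhan filtration of $V^{[p]}(pE+b)$ is obtained by joining those of the $\Phi_b\shF_i$, and the slope drops by more than $C$ at each junction.
\end{proof}

\section{Dimension of sections}\label{dimensionsection}

\begin{proposition}\label{sections}
Let $V\subseteq L^n$ be a subspace defined over $\FF_p$. Then $E\mapsto h^0(V(E))$ is a definable function on $(\ZZ^P)^n$.
\end{proposition}

\begin{proof}
We may assume $r=\dim V>0$. Suppose first that $E\ge0$. Then $V(E)$ contains the trivial bundle $V(0)$ of the same rank, so its blocks $\shF_i$ have nonnegative slope. Put $\tau_i=\lfloor\mu(\shF_i)\rfloor$ and $\shG_i=\shF_i(-\tau_io)$. Let $s(E)$ be the list of the isomorphism classes of the marked bundles $\shG_i$. By Proposition \ref{blocks}(ii), $s$ takes finitely many values. Let $\tau(E)\in\NN^r$ be the list of the $\tau_i$, each repeated $\rk\shF_i$ times.

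We have $V^{[p]}=V$. By Proposition \ref{blocks}(iii) and Lemma \ref{step}(ii), the blocks of $V(pE+b)$ are the blocks of the $\Phi_b\shG_i$, twisted by $p\tau_io$. Hence $s(pE+b)$ and $\tau(pE+b)-p\tau(E)$ depend only on $s(E)$ and $b$, and Lemma \ref{recursion} applies. By Proposition \ref{blocks}(i),
$$h^0\big(V(E)(jo)\big)=\sum_ih^0\big(\shG_i((\tau_i+j)o)\big).$$
For each of the finitely many possible $\shG_i$, the function $a\mapsto h^0(\shG_i(ao))$ is zero for $a\ll0$ and affine linear for $a\gg0$, so it is definable. Therefore the left-hand side is a definable function of $E\ge0$ and $j\in\ZZ$.

Since $k$ is finite, there is $c\ge1$ such that $cP$ is linearly equivalent to $c|P|o$. For arbitrary $E$, let $a=\max_{j,y}|E_j(y)|$, and let $E'\ge0$ be obtained by adding $acP$ to every $E_j$. Then $V(E)\cong V(E')(-ac|P|o)$, which reduces the general case to the one just treated.
\end{proof}

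\begin{theorem}\label{sums}
Let $P$ be a finite set of closed points on a smooth projective curve over $\overline{\FF}_p$. Then $\dim\sum_{j=1}^nH^0(\O(E_j))$, where the sum is taken in the function field, is a definable function of $E\in(\ZZ^P)^n$.
\end{theorem}

\begin{proof}
We may assume $P\ne\emptyset$. The curve, the points of $P$ and one further point are defined over a finite field, and the dimension can be computed there. It equals $h^0(\O(E))-h^0(V(E))$ for the hyperplane $V=\{\sum_ja_j=0\}$. Both terms are definable by Proposition \ref{sections}.
\end{proof}

\section{The Hilbert-Kunz function of an ideal}\label{hksection}

Let $K=\overline{\FF}_p$, let $R$ be a normal $K$-domain of complexity one and dimension $d$, and let $I$ be a homogeneous $R_+$-primary ideal. For a finitely generated $\Gamma$-graded module $M$ put
$$h_M(q,m)=\dim_K(M/I^{[q]}M)_m,\qquad\hkf_M(q)=\sum_{m\in\Gamma}h_M(q,m).$$
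Divisors $D=\sum D_\fop\fop$ on $R$ will be supported on homogeneous primes of height one. The divisorial module $R(D)$ is defined by the conditions $v_\fop\ge-D_\fop$ for all primes of height one. Every graded reflexive module of rank one is isomorphic, as a graded module, to some $R(D)$.

The next proof uses the known description of normal rings of complexity one by divisors on a curve (\cite{altmannhausen}, and \cite{langlois} in arbitrary characteristic). We derive the part that we need.

\begin{proposition}\label{admissible}
For $M=R(D)$ the function $h_M$ is admissible.
\end{proposition}

\begin{proof}
Inverting all nonzero homogeneous elements of $R$ gives a Laurent polynomial ring $L[\Gamma]=\bigoplus_mL\chi^m$. The field $L$ has transcendence degree one, so it is the function field of a smooth projective curve $Y$. The valuation of a homogeneous prime $\fop$ of height one has the form
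$$v_\fop(a\chi^m)=c_\fop\ord_{y_\fop}(a)+l_\fop(m)\qquad(a\in L^\times),$$
with $c_\fop\in\NN$ and a linear form $l_\fop$. If $c_\fop>0$, we say that $\fop$ lies over $y_\fop$. The non-homogeneous primes of height one contain no nonzero homogeneous element, so they impose no condition on $M_m$.

Choose a homogeneous $u\ne0$ such that $R_u$ contains all $\chi^m$. Then $R_u=A[\Gamma]$, where $A$ is the coordinate ring of an affine open subset of $Y$. The homogeneous primes of height one which do not contain $u$ correspond to the points of this subset, and they have $c_\fop=1$ and $l_\fop=0$. Only finitely many contain $u$. Moreover some prime lies over each $y\in Y$, since otherwise $R_0$ would contain all functions regular on $Y\setminus\{y\}$.

Let $\Pi\subseteq\Gamma$ be defined by the finitely many inequalities $l_\fop(m)+D_\fop\ge0$ with $c_\fop=0$, and put
$$E(m)=\sum_{y\in Y}\ \min_{\fop\text{ over }y}\Big\lfloor\frac{l_\fop(m)+D_\fop}{c_\fop}\Big\rfloor\,y.$$
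These divisors are supported on a fixed finite set and depend definably on $m$. We have $M_m=H^0(\O(E(m)))\chi^m$ for $m\in\Pi$, and $M_m=0$ otherwise. If $I$ is generated by nonzero elements $f_j\chi^{d_j}$, $1\le j\le n$, then
$$(I^{[q]}M)_m=\sum_{j:\ m-qd_j\in\Pi}H^0\big(\O(E(m-qd_j)-q\operatorname{div}f_j)\big)\,\chi^m.$$
Theorem \ref{sums}, applied to each possible set of indices, shows that $h_M$ is definable. Since $R_+^{cq}\subseteq I^{[q]}$ for some $c$, it is supported on $|m|=O(q)$. There it is at most $h^0(\O(E(m)))=O(q)$.
\end{proof}

By Lemma \ref{counting}, $\hkf_{R(D)}$ is recurrent. It remains to locate its roots. Call a sequence \emph{small} if it has the form $\sum_mh(q,m)$ with $h$ admissible and $\sum_m|h(q,m)|=O(q^{d-2})$. The small sequences form a group which is stable under the shift $(\sigma u)(q)=u(pq)$. We write $\equiv$ for congruence modulo this group.

\begin{lemma}\label{filtration}
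Let $M$ be a graded module with $h_M$ admissible. Suppose that $M$ has a finite graded filtration whose quotients $J_i$ are torsion-free of rank one. Then $\hkf_M\equiv\sum_i\hkf_{J_i^{**}}$.
\end{lemma}

\begin{proof}
For a graded exact sequence $0\to N'\to N\to N''\to0$ we have
$$\sum_m|h_{N'}(q,m)-h_N(q,m)+h_{N''}(q,m)|\le\lambda\big(\Tor_1^R(R/I^{[q]},N'')\big).$$
By \cite[Lemmas 1.1 and 1.5]{hmm}, applied to the localization at $R_+$, the right-hand side is $O(q^{d-2})$ if $N''$ is torsion-free or has dimension at most $d-2$. In the latter case also $\hkf_{N''}(q)=O(q^{d-2})$. We apply this to the steps of the filtration and to the inclusions $J_i\subseteq J_i^{**}$, whose cokernels have dimension at most $d-2$. It follows that $h=h_M-\sum_ih_{J_i^{**}}$ satisfies $\sum_m|h(q,m)|=O(q^{d-2})$. By the hypothesis and Proposition \ref{admissible}, $h$ is admissible.
\end{proof}

Note that the intermediate modules in this proof need not have admissible functions. Put $\delta(D)=\hkf_{R(D)}-\hkf_R$. This sequence depends only on the class of $D$.

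\begin{lemma}\label{additive}
We have $\delta(D+D')\equiv\delta(D)+\delta(D')$.
\end{lemma}

\begin{proof}
For distinct homogeneous primes $\fop,\foq$ of height one there is an exact sequence
$$0\to R(D)\to R(D+\fop)\oplus R(D+\foq)\to J\to0$$
with $J$ torsion-free and $J^{**}=R(D+\fop+\foq)$. Lemma \ref{filtration} gives
$$\delta(D+\foq+\fop)-\delta(D+\foq)\equiv\delta(D+\fop)-\delta(D).$$
So the congruence class of $\delta(D+\fop)-\delta(D)$ depends only on $\fop$ and on the coefficient $D_\fop$. It is unchanged if we add to $D$ the divisor of a homogeneous element $a$, and we can choose $a$ with $v_\fop(a)=1$. Hence it depends only on $\fop$, which proves the lemma.
\end{proof}

\begin{theorem}\label{main}
Let $M=R$, or more generally $M=R(D)$. Then $\hkf_M$ is recurrent, and for $q=p^e\gg0$
$$\hkf_M(q)=e_{HK}(I)\,q^d+\beta\,q^{d-1}+\gamma(q)\,q^{d-2}+\sum_iP_i(e)\,\theta_i^{\,e}.$$
The numbers $e_{HK}(I)$ and $\beta$ are rational, and $\gamma$ is periodic with rational values. The $\theta_i$ are nonzero algebraic integers, all of whose conjugates have absolute value less than $p^{d-2}$.
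\end{theorem}

\begin{proof}
The Frobenius push-forward $F_*R(D)$ is torsion-free of rank $p^d$. We grade it by placing $R(D)_{pm+b}$ in degree $m$, for all $b\in\{0,\ldots,p-1\}^{d-1}$. Since $K$ is perfect,
$$h_{F_*R(D)}(q,m)=\sum_bh_{R(D)}(pq,pm+b).$$
This function is admissible, and $\hkf_{F_*R(D)}=\sigma\hkf_{R(D)}$.

Let $\kappa$ represent the determinant class of $F_*R$. The norm map of the Frobenius on divisor classes is multiplication by $p^{d-1}$, so the determinant class of $F_*R(D)$ is that of $p^{d-1}D+\kappa$ (see the proof of \cite[Theorem 1.8]{hmm}). Every graded torsion-free module has a filtration as in Lemma \ref{filtration}. Together with Lemma \ref{additive} we obtain
$$\sigma\hkf_{R(D)}\equiv p^d\hkf_R+p^{d-1}\delta(D)+\delta(\kappa).$$
For $D=0$ this says $(\sigma-p^d)\hkf_R\equiv\delta(\kappa)$. Subtracting it from the general case gives $(\sigma-p^{d-1})\delta(D)\equiv0$ for every $D$. Consequently
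$$(\sigma-p^{d-1})(\sigma-p^d)\,\hkf_M\equiv0.$$

Now write the recurrent sequence $\hkf_M$ as $\sum P_\theta(e)\theta^e$. The operator above lowers the degree of $P_\theta$ by one for $\theta=p^d$ and $\theta=p^{d-1}$, and preserves it for all other $\theta$. We apply Lemma \ref{counting} with $\nu=d-2$ to the resulting small sequence. It shows that $p^d$ and $p^{d-1}$ are at most simple roots of $\hkf_M$. It also shows that every other root is either simple and of the form $p^{d-2}\zeta$ with a root of unity $\zeta$, or has absolute value less than $p^{d-2}$. This gives the four summands of the formula.

Each of the four groups of roots is stable under Galois conjugation. Hence each summand has rational values, and the conjugates of the $\theta_i$ are again among the $\theta_i$. The leading coefficient is $e_{HK}(I)$ because $M$ has rank one.
\end{proof}

\begin{remark}
For $d=2$ the last sum is empty, since a nonzero algebraic integer has a conjugate of absolute value at least $1$. In this case the completion of $R$ has a torsion class group, so $\beta=0$ by \cite[Corollary 1.10, Theorem 1.11 and Lemma 2.1]{hmm}. This recovers the main theorem of \cite{brennerfunction}, without using the existence of strong Harder-Narasimhan filtrations.
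\end{remark}

\section{Sharpness}\label{examplesection}

We first show that the $\theta_i$ in Theorem \ref{main} occur, and that $\log_p|\theta_i|$ can be arbitrarily close to $d-2$. The ring below is isomorphic to a diagonal hypersurface, so it is also accessible by the methods of \cite{hanmonsky}. It is normal and has complexity one, with $\deg x=\deg y=(1,0)$, $\deg u=(0,1)$ and $\deg v=(3,-1)$.

\begin{proposition}\label{dfour}
Let $p\equiv1\bmod3$ and $R=K[x,y,u,v]/(uv-xy(x+y))$. The Hilbert-Kunz function of $R_+$ is
$$\hkf(p^e)=\alpha\,p^{3e}-(\alpha-1)\Big(\frac{2p+1}{3}\Big)^e,\qquad\alpha=\frac{14}{9}+\frac{1}{9(3p^2+3p+1)}.$$
\end{proposition}

\begin{proof}
Let $\lambda_a$ be the colength of $(x^q,y^q,(xy(x+y))^a)$ in $K[x,y]$. The basis $1,u^i,v^i$ of $R$ over $K[x,y]$ gives $\hkf(q)=\lambda_q+2\sum_{a=1}^{q-1}\lambda_a$.

Put $b=q-a$. Then $\lambda_a$ is $q^2-b^2$ plus the colength of $(x^b,y^b,(x+y)^a)$. By the Hilbert-Burch resolution this colength is $(4ab-a^2+\Delta_a^2)/4$, where $\Delta_a\ge0$ is the difference of the degrees of the two generating syzygies. So $4\lambda_a=12qa-9a^2+\Delta_a^2$, and
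$$\hkf(q)=\tfrac32q^3-\tfrac34q+\tfrac14\sum_{-q<a\le q}\Delta_{|a|}^2.$$

We use Han's theorem (\cite{han}, see also \cite{monskymason}). If the triple $(b,b,a)$ violates the triangle inequality, that is, if $a>2q/3$, then $\Delta_a=a-2b=3a-2q$. Otherwise consider the largest power $Q$ of $p$ for which the $\ell^1$-distance from $(b,b,a)$ to $\{Qw:w\in\ZZ^3,\ w_1+w_2+w_3\text{ odd}\}$ is less than $Q$. Then $\Delta_a$ is $Q$ minus this distance, and $\Delta_a=0$ if there is no such $Q$. In both cases this means that $\Delta_a=Q-3|a-jQ|$ for the largest $Q\le q$ for which this is positive for some odd $j$, and that $\Delta_a=0$ if there is none.

Thus the graph of $\Delta$ consists of tents of slope $\pm3$. The sum of the squares of the values on a tent of height $Q$ is $T(Q)=\frac29Q^3+Q-\frac29$. The range $|a|>2q/3$ contributes one tent of height $q$. Put $\theta=(2p+1)/3$. For $Q>1$ and even $j$, the interval $|a-jQ|\le2Q/3$ consists of $\theta$ intervals of the same kind for $Q/p$, separated by $\theta-1$ tents of height $Q/p$. Therefore
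$$\sum_{-q<a\le q}\Delta_{|a|}^2=T(q)+(\theta-1)\sum_{i=0}^{e-1}\theta^{e-1-i}\,T(p^i).$$
With $N=3p^2+3p+1$ the right-hand side is $(\frac29+\frac4{9N})q^3+3q-(\frac{20}9+\frac4{9N})\theta^e$, and the formula follows.
\end{proof}

We turn to non-normal rings. The example rests on a functional equation whose solutions reflect the expansion of $q$ in a base other than $p$. Fix an odd prime $\ell\ne p$. Let $z(q)$ be the dimension of the space of polynomials $A,B,C,D,E\in K[t]$ of degree less than $\ell q$ which satisfy
\begin{equation}\label{system}
\begin{aligned}
A(t)&=B(t),&A(t)+D(t)&=B(t^\ell)+tC(t^\ell),\\
D(t)&=E(t),&D(t)&=t^{(\ell+1)(q-1)}E(t^{-1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{wild}
The sequence $z(q)/q$ is bounded and has infinitely many limit points. The sequence $z$ is not recurrent.
\end{lemma}

\begin{proof}
Boundedness is clear. Let $G$ be the set of positive integers whose last nonzero digit in base $\ell$ is $1$, and put $H=(\ell+1)(q-1)$. The equations say that $A$ and $C$ have degree less than $q$, and that the coefficients of
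$$D=A(t^\ell)+tC(t^\ell)-A(t)$$
satisfy $d_i=d_{H-i}$. This symmetry forces $d_i=0$ for $i<q-\ell$. Hence imposing $t^q\mid D$ changes the dimension by at most $\ell$. The map $(A,C)\mapsto D$ has a one-dimensional kernel, given by constant $A$ and $C=0$.

We have $d_{\ell i}=a_i-a_{\ell i}$ and $d_{\ell i+1}=c_i-a_{\ell i+1}$, and $d_i=-a_i$ for the other indices. If $t^q\mid D$, then $a_i$ is constant along each chain $i,\ell i,\ell^2i,\ldots$ within $[1,q)$, and it vanishes on the chains outside $G$. Its values on the chains in $G$ are free, as are the $c_i$ with $\ell i+1\ge q$. Each chain which starts below $\ell q$ meets $[q,\ell q)$ exactly once. So, before the symmetry is imposed, the possible $D$ divisible by $t^q$ form the span of the $t^i$ with $i\in G\cap[q,\ell q)$. Thus
$$z(q)=\tfrac12\,\#\{q\le i<\ell q:\ i\in G,\ H-i\in G\}+O(1).$$

Let $\nu$ be large. The powers of $p$ are dense in an open subgroup of $\ZZ_\ell^\times$, so $q\equiv1+2\ell^\nu\bmod\ell^{\nu+1}$ holds on an infinite arithmetic progression of exponents. There $H\equiv2\ell^\nu\bmod\ell^{\nu+1}$. If $\ell^\nu\nmid i$, then the last nonzero digits of $i$ and $H-i$ add up to $\ell$, so they are not both $1$. If $\ell^{\nu+1}\mid i$, then the last nonzero digit of $H-i$ is $2$. Hence $i$ and $H-i$ both lie in $G$ exactly when $i\equiv\ell^\nu\bmod\ell^{\nu+1}$. Along this progression, $z(q)/q$ therefore tends to $(\ell-1)/(2\ell^{\nu+1})$.

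If $z$ were recurrent, we would have $z(p^e)/p^e=\sum_jr_j\omega_j^e+o(1)$ with finitely many constants $r_j,\omega_j$ and $|\omega_j|=1$. Averaging over a progression removes the terms in which $\omega_j$ is not a root of unity. The other terms form a periodic function, and its averages over progressions take only finitely many values. This contradicts the limits just found.
\end{proof}

\begin{theorem}\label{nonnormal}
The sequence $z$ is a sum, with signs, of eight Hilbert-Kunz functions of pairs as in Theorem \ref{nonnormalintro}. Hence one of these functions is not recurrent, and one is not of the form $\alpha(q)q^3+\beta(q)q^2+\gamma(q)q+o(q)$ with periodic coefficients.
\end{theorem}

\begin{proof}
In the product ring $\Omega=K[t,t^{-1}]^4$ put
$$x=(t,t,t,t),\qquad y=(t,t^\ell,t,t^{-1}),\qquad w=(1,1,1,t^{\ell+1}).$$
We work in $\Omega[X_1,X_2]$, graded by the degrees in $X_1$ and $X_2$. For a large integer $N$ let
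$$S_0=K[X_1,x^\ell X_1,X_2,y^\ell X_2],\qquad f_1=x^NX_1X_2^2,\qquad f_2=x^NwX_1^2X_2,$$
and $S_1=S_0[f_1,f_2]$. Let $I_0\subset S_0$ be generated by the cubes of the four algebra generators, and let $I_1=I_0S_1+(f_1,f_2)$. Both ideals have finite colength. With $i$ running from $0$ to $\ell-1$, define $K$-subspaces of $\Omega$ by
\begin{align*}
U&=\langle\,x^i(1,1,0,0),\ x^i(0,1,1,1)\,\rangle,\\
W&=\langle\,y^i(1,1,0,0),\ y^i(0,t,0,0),\ y^i(0,0,1,t^{-\ell-1})\,\rangle.
\end{align*}

For $j=0,1$ consider the $S_j$-module $M=S_jUX_1+S_jWX_2$. Write $M=M^\circ\oplus\shA\oplus\shB$, where $\shA$ is the part in the degrees $(m,0)$, $\shB$ is the part in the degrees $(0,m)$, and $M^\circ$ is the part with both degrees positive. The spaces $\shA$ and $\shB$ do not depend on $j$. The four spaces $M^\circ$, $M^\circ\oplus\shA$, $M^\circ\oplus\shB$ and $M$ are $S_j$-modules. With respect to $I_j$ put
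$$\Delta_j=\hkf_M-\hkf_{M^\circ\oplus\shA}-\hkf_{M^\circ\oplus\shB}+\hkf_{M^\circ}.$$
Let $\bar\shA$ and $\bar\shB$ be the images of $\sum_ff^q\shA$ and $\sum_ff^q\shB$ in $M/I_j^{[q]}M^\circ$, where $f$ runs through the given generators of $I_j$. Counting dimensions in each degree gives $\Delta_j(q)=\dim(\bar\shA\cap\bar\shB)$.

The generators have degrees among $(0,3),(1,2),(2,1),(3,0)$. In a given degree, the second coordinate determines which generators contribute to $\bar\shA$, and the first determines which contribute to $\bar\shB$. For $j=0$ the two spaces can meet only in degree $(3q,3q)$. For $j=1$ they can meet only in the degrees $q\cdot m$ with
$$m\in\{(2,2),\ (3,3),\ (1,3),\ (2,3),\ (3,1),\ (3,2)\}.$$
In these degrees $I_0^{[q]}M^\circ$ is zero. There is a constant $c$, independent of $N$ and $q$, with the following property. In these degrees the contributions of the generators of $I_0$ involve only exponents of $t$ which are at most $cq$, while $f_1^qM+f_2^qM$ involves only exponents which are at least $(N-c)q$. We take $N>2c$, so that the two kinds of terms have disjoint supports. Then the intersection is zero in the last four degrees, and in degree $(3q,3q)$ it is the same for $j=0$ and $j=1$.

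In degree $(2q,2q)$ the module $I_1^{[q]}M^\circ$ vanishes. Hence
$$\Delta_1(q)-\Delta_0(q)=\dim\big(f_1^q\shA_{(q,0)}\cap f_2^q\shB_{(0,q)}\big).$$
After cancelling $x^{Nq}X_1^{2q}X_2^{2q}$, an element of this intersection is given by
\begin{multline*}
A(x)(1,1,0,0)+D(x)(0,1,1,1)\\
=w^q\big(B(y)(1,1,0,0)+C(y)(0,t,0,0)+E(y)(0,0,1,t^{-\ell-1})\big)
\end{multline*}
with uniquely determined polynomials of degree less than $\ell q$. The four components of this equation are \eqref{system}. So $\Delta_1-\Delta_0=z$.

It remains to replace each of the eight modules $M'$ by a ring. Inverting the homogeneous non-zero-divisors of $S_0$ produces $x^\ell$ and the idempotents $(1,0,1,0)$, $(0,1,0,0)$ and $(0,0,0,1)$. By the definition of $U$, it therefore turns $M'$ into all of $K(t)^4[X_1^{\pm1},X_2^{\pm1}]$. So there is a homogeneous non-zero-divisor $a\in S_0$ with $aM'M'\subseteq M'$. Then
$$R'=\{(s,s+am):s\in S_j,\ m\in M'\}$$
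is a graded subring of $\Omega[X_1,X_2]^2$. It is reduced and finite over $S_j$, and $R'_0=K$. Its irreducible components have coordinate rings lying between $K[X_1,t^\ell X_1,X_2]$ and $K[t,t^{-1},X_1,X_2]$, so they have dimension three and complexity one.

As an $S_j$-module $R'\cong S_j\oplus M'$, so the Hilbert-Kunz function of $I_jR'$ is $\hkf_{S_j}+\hkf_{M'}$. The terms $\hkf_{S_j}$ cancel in $\Delta_j$. This proves the first assertion, and the others follow from Lemma \ref{wild}.
\end{proof}

\section{Arbitrary fields in dimension two}\label{densitysection}

A set $Z\subseteq\NN$ has Banach density zero if $\sup_a|Z\cap[a,a+N)|/N$ tends to $0$ as $N\to\infty$. We use the following theorem of Bell, Ghioca and Tucker \cite{bgt}. If $\Psi$ is a continuous self-map of a Noetherian topological space, then the set of times at which a given orbit visits a given closed subset is a union of finitely many infinite arithmetic progressions and a set of Banach density zero.

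\begin{theorem}\label{density}
Let $K$ be any algebraically closed field of characteristic $p$. Let $R$ be a normal two-dimensional standard-graded $K$-domain, and let $I$ be a homogeneous $R_+$-primary ideal. Then
$$\hkf(q)=e_{HK}(I)q^2+\gamma_0(q)+\eta(q)\qquad(q\gg0),$$
where $\gamma_0$ is periodic, and $\eta$ is bounded, nonnegative and zero outside a set of exponents of Banach density zero.
\end{theorem}

\begin{proof}
Let $Y=\Proj R$. We apply \cite[Theorem 5.1]{brennerfunction} to the syzygy sequence of $I$. It shows that $\hkf(q)-e_{HK}(I)q^2$ is, for $q\gg0$, the sum of a periodic function and of finitely many terms $h^1(\shS_e(j))$. Here $j$ is a fixed integer and
$$\shS_e=(F^{e-e_0})^*\shQ\otimes\O(\lceil q\nu\rceil),$$
where $\nu$ is rational and $\shQ$ is a strongly semistable bundle of slope $-p^{e_0}\nu\deg\O(1)$. It is enough to treat one such term.

Let $s$ be an eventual period of $\pi=\lceil q\nu\rceil-q\nu$, and restrict to the large $e$ in one class modulo $s$. Then $\pi$ is constant, and all $\shS_e$ have the same rank and the slope $\pi\deg\O(1)$. Let $X$ be the set of isomorphism classes of strongly semistable bundles of this rank and slope. The number $(1-p^s)\pi$ is an integer, the rule
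$$\Psi(\shF)=(F^s)^*\shF\otimes\O((1-p^s)\pi)$$
maps $X$ to itself, and $\shS_{e+s}=\Psi(\shS_e)$.

A vector bundle $\shG$ on $Y\times T$, with $T$ of finite type over $K$, defines a map to $X$ from the subspace $\{t:\shG_t\in X\}$ of $T(K)$ with its Zariski topology. Give $X$ the finest topology for which all these maps are continuous. Semistable bundles of given rank and degree form a bounded family, so one of these maps is surjective, and $X$ is Noetherian. The pull-back of $\shG$ under the absolute Frobenius of $Y\times T$ has fiber $F^*\shG_t$ at $t$, so $\Psi$ is continuous.

By semicontinuity the sets $X_a=\{\shF\in X:h^1(\shF(j))\ge a\}$ are closed, and by boundedness they are empty for $a\gg0$. The function $e\mapsto h^1(\shS_e(j))$ is the sum over $a\ge1$ of the indicator functions of the sets $\{e:\shS_e\in X_a\}$. By the theorem quoted above, each of these is the sum of an eventually periodic function and the indicator function of a set of Banach density zero.
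\end{proof}

\begin{remark}
Theorem \ref{density} does not assert that the exceptional set is finite. For $d>2$ our argument needs a ground field algebraic over $\FF_p$, because of Proposition \ref{blocks}(ii). The suggestion in \cite{hmm} is made for all finitely generated modules, whereas Theorem \ref{main} treats the ring and its graded divisorial modules.
\end{remark}

\end{document}
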